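\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[The structure of Ext(A, Z) with and without GCH]{The structure of Ext(A, Z) with and without GCH:\\ co-Moore spaces of large cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an uncountable torsion-free abelian group with $\Hom(A,\Z)=0$. We prove in ZFC that if the torsion-free rank of $\Ext(A,\Z)$ is less than $2^{|A|}$, then every $p$-rank equals $2^{|A|}$, and $|A|$ is not a strong limit cardinal of cofinality $\omega$. Conversely, it is consistent with GCH that for every regular uncountable $\kappa$, every rank $\rho\le\kappa$ is attained by such a group of cardinality $\kappa$. This settles, under GCH, which divisible groups can be types of co-Moore spaces, except in cardinalities that are successors of singular cardinals of uncountable cofinality.
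\end{abstract}

\maketitle

\section{Introduction}

A co-Moore space of type $D$ has $D$ as its only non-zero reduced integral cohomology group. Golasi\'nski and Gon\c{c}alves \cite[Problem 2.6]{GG} asked for a description of the divisible groups $D$ that occur. The Universal Coefficient Theorem makes this a problem about Ext (see \cite[\S1]{ES2}), and we take its algebraic form as our definition: a divisible group is a \emph{co-Moore type} if it is isomorphic to $\Ext(A,\Z)$ for some torsion-free $A$ with $\Hom(A,\Z)=0$.

For torsion-free $A$ we write
\[
\Ext(A,\Z)\cong \Q^{(\nu_0(A))}\oplus\bigoplus_p \Z(p^\infty)^{(\nu_p(A))}.
\]
Call a divisible group \emph{standard} if its invariant $\nu_0$ is $2^\mu$ for some infinite $\mu$, and each $\nu_p$ is at most $\nu_0$ and is either finite or $2^{\mu_p}$ for some infinite $\mu_p$. The starting point is the work of Hiller, Huber and Shelah \cite{HHS}.

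\begin{proposition}\label{hhs}
Every standard group is a co-Moore type. If $A\ne0$ is torsion-free and $\Hom(A,\Z)=0$, then each $\nu_p(A)$ is finite or of the form $2^{\mu}$ with $\mu$ infinite. If in addition $A$ is countable or $V=L$, then $\nu_0(A)=2^{|A|}$, so that $\Ext(A,\Z)$ is standard.
\end{proposition}

Eklof and Shelah \cite{ES2} proved, assuming GCH, that if $A$ is uncountable, $\Hom(A,\Z)=0$ and $\nu_0(A)<2^{|A|}$, then $\nu_p(A)=2^{|A|}$ for all $p$. They also showed that it is consistent with GCH that groups of cardinality $\aleph_1$ with trivial dual attain the values $\nu_0\le\aleph_1$. (For the value $0$ with CH failing, see \cite{ES1}.) This answers the question under GCH for $|D|\le\aleph_2$. We know of no earlier result producing larger non-standard types. The later work of Shelah and Str\"ungmann \cite{SS} concerns the $p$-ranks in $L$.

Our first two results are theorems of ZFC. One removes GCH from the theorem of Eklof and Shelah. The other adds a restriction which appears only beyond the cardinals $\aleph_n$.

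\begin{theorem}\label{prank}
Let $A$ be torsion-free of uncountable cardinality $\kappa$. If $\nu_0(A)<2^\kappa$ and $|\Hom(A,\Z)|<2^\kappa$, then $\nu_p(A)=2^\kappa$ for every prime $p$.
\end{theorem}

Thus a non-zero co-Moore type is either standard or of the form
\[
D(\rho,\tau)=\Q^{(\rho)}\oplus(\Q/\Z)^{(\tau)},
\]
where $\rho<\tau=2^{|A|}$ and $A$ is uncountable.

\begin{theorem}\label{omega}
Let $A$ be torsion-free of cardinality $\kappa$, an uncountable strong limit cardinal of cofinality $\omega$. If $|\Ext(A,\Z)|\ge\kappa$, and in particular if $\Hom(A,\Z)=0$, then $\nu_0(A)=2^\kappa$.
\end{theorem}

Our main result says that at regular cardinals there is no further restriction.

\begin{theorem}\label{main}
It is consistent with ZFC + GCH that for every regular uncountable $\kappa$ and every cardinal $\rho\le\kappa$ there is a torsion-free group $A$ of cardinality $\kappa$ with $\Hom(A,\Z)=0$ and $\Ext(A,\Z)\cong D(\rho,\kappa^+)$.
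\end{theorem}

Together these results give the following picture for non-zero divisible groups under GCH:
\begin{itemize}
\item the standard groups are always co-Moore types;
\item any other co-Moore type is $D(\rho,\kappa^+)$, where $\rho\le\kappa$ and $\cf\kappa>\omega$;
\item all of these with $\kappa$ regular are co-Moore types in one model of GCH, and none of them is if $V=L$.
\end{itemize}
We have not been able to decide whether $D(\rho,\kappa^+)$ can occur under GCH when $\kappa$ is singular of uncountable cofinality. The first case left open has cardinality $\aleph_{\omega_1+1}$. If the continuum function is allowed to change, no case is left open.

\begin{theorem}\label{all}
Assume GCH, and let $\rho<\tau$ be cardinals. Then $D(\rho,\tau)$ is a co-Moore type in some cofinality-preserving forcing extension if and only if $\cf\tau>\aleph_1$.
\end{theorem}

Several of the ideas used below come from earlier work. Theorem \ref{prank} is a counting argument of the kind used by Chase \cite{Ch}. Theorem \ref{omega} uses the rank method of Grossberg and Shelah \cite{GS1,GS2}, who proved a dichotomy for the $p$-rank at these cardinals; the method is continued in \cite{Sh664}. The generic presentation, the iteration and the trees of conditions descend from Shelah \cite{Sh125} and from \cite{ES2}, which for $\kappa=\aleph_1$ contains a statement of the same kind as our Claim \ref{key}. Iterations giving uniformization at larger cardinals are developed in \cite{Sh587,Sh667,Sh13}.

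The arguments of \cite{Sh125,ES2} depend on the trees having finite levels, which fails above $\aleph_1$. The new ingredient is an induction on $\kappa$. At each regular cardinal we also force an auxiliary group whose Ext is $\Q$, and at larger cardinals these groups serve as building blocks. They allow the nodes of an infinite tree to be treated finitely many at a time.

\section{The $p$-rank of Ext}

This section proves Theorem \ref{prank}. From now on $A^*$ denotes $\Hom(A,\Z)$. Let $A$ be torsion-free of uncountable cardinality $\kappa$, fix a prime $p$, and let $\mu$ be the dimension of $A/pA$. Note that $|\Ext(A,\Z)|\le2^\kappa$.

\begin{lemma}\label{count}
If $2^{\mu+\aleph_0}<2^\kappa$, then $\nu_0(A)=2^\kappa$.
\end{lemma}

\begin{proof}
Let $\Z_p$ be the $p$-adic integers and $\Z_{(p)}$ the localization of $\Z$ at $p$. Consider the exact sequence
\[
\Hom(A,\Z_p)\to\Hom(A,\Z_p/\Z_{(p)})\to\Ext(A,\Z_{(p)}).
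\]
A homomorphism $A\to\Z_p$ is determined by its values on representatives of a basis of $A/pA$. So the first term has at most $2^{\mu+\aleph_0}$ elements. Since $\Z_p/\Z_{(p)}$ is a non-zero $\Q$-vector space and $A$ has rank $\kappa$, the middle term has torsion-free rank $2^\kappa$. Hence the last term has torsion-free rank at least $2^\kappa$. It is a quotient of $\Ext(A,\Z)$, because $\Ext(A,\Z_{(p)}/\Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prank}]
By the lemma, $2^{\mu+\aleph_0}=2^\kappa$. Suppose that $\mu$ is finite. A pure subgroup $B$ of rank $\mu+1$ is then not free, since $B/pB$ embeds in $A/pA$. A countable non-free torsion-free group has $\nu_0=2^{\aleph_0}$ \cite[XII.4.1]{EM}, and $\Ext(A,\Z)$ maps onto $\Ext(B,\Z)$. So $\nu_0(A)\ge2^{\aleph_0}=2^\kappa$, contrary to hypothesis.

Thus $\mu$ is infinite and $|\Hom(A,\Z/p\Z)|=2^\mu=2^\kappa$. The $p$-socle of $\Ext(A,\Z)$ is the cokernel of $A^*\to\Hom(A,\Z/p\Z)$, so it has dimension $2^\kappa$.
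\end{proof}

\section{Groups of cofinality $\omega$}

This section proves Theorem \ref{omega}. By Theorem \ref{prank}, $A^*=0$ implies $|\Ext(A,\Z)|\ge\kappa$, so we assume the latter.

Write $A=F/K$, where $F$ is free and is the union of subgroups $0=F_0\subseteq F_1\subseteq\cdots$ of cardinality $<\kappa$, each generated by part of a fixed basis. Let $M_n\subseteq K^*$ consist of the restrictions of those members of $F^*$ that vanish on $F_n$, and put $M=M_0$. Then $\Ext(A,\Z)=K^*/M$ and $[M:M_n]<\kappa$. Define subgroups of $K^*$ by
\[
H^0_n=\{g:g\rest(K\cap F_n)=0\},\qquad H_n^{\alpha+1}=M_n+H^\alpha_{n+1},
\]
taking intersections at limit ordinals. By induction, these groups decrease in $\alpha$ and in $n$, $M_n\subseteq H^\alpha_n$, and $H_0^{\alpha+n}=M+H_n^\alpha$. A series $\sum_k g_k$ with $g_k\in H^0_k$ converges pointwise, and
\begin{equation}\label{series}
\text{if } g_k\in H^\alpha_k \text{ for all } k\ge n, \text{ then } \textstyle\sum_{k\ge n}g_k\in H_n^\alpha .
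\end{equation}
This too follows by induction on $\alpha$, for all $n$ at once. In the step from $\alpha$ to $\alpha+1$, use $\sum_{k>n}g_k\in H^\alpha_{n+1}\subseteq H_n^{\alpha+1}$.

\begin{lemma}\label{rank}
There are subgroups $L_0\supseteq L_1\supseteq\cdots$ of $K^*$ of index $<\kappa$ such that the indices of $M+L_k$ tend to $\kappa$, and $\sum_{k\ge n}g_k$ converges to an element of $L_n$ whenever $g_k\in L_k$ for $k\geq n$.
\end{lemma}

\begin{proof}
For large $\alpha$ we have $H_n^\alpha=M_n+H^\alpha_{n+1}$ for all $n$. Each element of $H_0^\alpha$ is then a sum $\sum g_n$ with $g_n\in M_n$. The corresponding series in $F^*$ converges, so $H_0^\alpha=M$. Hence there is a least $\alpha^*$ such that some $H_n^{\alpha^*}$ has index $\ge\kappa$. It is a limit ordinal, because $H_n^0$ has index $<\kappa$ and $H_n^{\alpha+1}\supseteq H^\alpha_{n+1}$.

For such an $n$, the indices of the groups $H_n^\alpha$ ($\alpha<\alpha^*$) are unbounded in $\kappa$. Indeed, a decreasing chain of subgroups of index at most an infinite $\mu<\kappa$ has at most $\mu^+$ distinct terms, so its intersection has index at most $\mu^{\mu^+}<\kappa$. Since $[M:M_n]<\kappa$, the indices of the groups $H_0^{\alpha+n}=M+H^\alpha_n$ are unbounded as well. Choose $\alpha_0<\alpha_1<\dots<\alpha^*$ so that the indices of $H_0^{\alpha_k}$ tend to $\kappa$, and let $L_k=H_k^{\alpha_k}$. The last assertion follows from \eqref{series}.
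\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Let $\kappa_n$ be cardinals increasing to $\kappa$. Each $K^*/(M+L_k)$ is divisible, so the image of $n!L_l$ in it has index at most $[K^*:L_l]$. We can therefore choose $k_0<k_1<\cdots$ and sets $X_n\subseteq L_{k_n}$ of cardinality $\kappa_n$ such that
\[
n!(x-x')\notin M+L_{k_{n+1}}\quad\text{for distinct }x,x'\in X_n .
\]
For $\eta\in\prod X_n$ let $g_\eta=\sum_n\eta(n)$. If $\eta$ and $\eta'$ first differ at $n$, then $n!(g_\eta-g_{\eta'})\notin M$.

It follows that, for fixed $\eta_0$ and $n$, a sequence $\eta$ with $n!(g_\eta-g_{\eta_0})\in M$ is determined by $\eta\rest n$. So each coset of the torsion subgroup of $K^*/M$ contains the class of $g_\eta$ for at most $\kappa$ sequences $\eta$. There are $\prod\kappa_n=2^\kappa$ sequences, so $\nu_0(A)=2^\kappa$.
\end{proof}

\section{Theorem \ref{main}: the basics}

We first describe the blocks of relations from which our groups are built, and then the forcing at a single cardinal.

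A \emph{system} consists of a set $J$, primes $p_j$ ($j\in J$), a free abelian group $E$ and elements $v_j\in E$ ($j\in J$). We associate with it the groups
\[
\Pi=\prod_{j\in J}\Z/p_j\Z,\qquad M=\{(e(v_j)\bmod p_j)_{j\in J}:e\in E^*\}.
\]
A set $Y\subseteq J$ is \emph{null} if every element of $\Pi$ supported on $Y$ lies in $M$. The null sets form an ideal. We need two kinds of system: gauges, which the forcing produces, and frames, which its analysis uses.

\begin{definition}
Let $\sigma$ be regular and uncountable. A \emph{$\sigma$-gauge} is a system with $|J|,|E|\le\sigma$, together with an epimorphism $L:\Pi\to\Q$ with kernel $M$, ordinals $k_j<\sigma$ and finite sets $b_j\subseteq\sigma$ ($j\in J$), such that:
\begin{itemize}
\item[(G1)] for all $k^*<\sigma$ and all finite sets $b(k)\subseteq\sigma$ ($k<\sigma$), the set $\{j:k_j<k^*\text{ or }b(k_j)\not\subseteq b_j\}$ is null;
\item[(G2)] if $\theta$ is a cardinal with $2^\theta<\sigma$ and $\ell\in\Hom(\Z^\theta,\Q)$, then there are $u_j\in\Z^{(\theta)}$ such that $L((f(u_j)\bmod p_j)_j)=\ell(f)$ for all $f\in\Z^\theta=(\Z^{(\theta)})^*$.
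\end{itemize}
\end{definition}

In a gauge each set $\{j:p_j\le n\}$ is null, because $\Q$ is torsion-free.

\begin{definition}
Let $\lambda$ be an infinite cardinal of cofinality $\theta$. A \emph{$\lambda$-frame} is a system with $|J|,|E|\le\lambda$ and the following additional data:
\begin{itemize}
\item a partition $J=\bigcup_{k<\theta}J_k$, and increasing ordinals $\lambda_k<\lambda$ ($k<\theta$) with supremum $\lambda$;
\item sets $R_k\subseteq\prod_{j\in J_k}\Z/p_j\Z$ containing $0$, such that $N_k=\prod_{l\le k}{}^{\lambda_l}R_l$ has cardinality at most $\lambda$;
\item for $j\in J_k$, a finite non-empty set $T_j\subseteq N_k$ and a finite set $I_j\subseteq\lambda_k$;
\item an element $m\in\Pi$.
\end{itemize}
Put $N=\prod_{l<\theta}{}^{\lambda_l}R_l$, $J_{<k}=\bigcup_{l<k}J_l$ and $J_{\ge k}=J\setminus J_{<k}$. We require:
\begin{itemize}
\item[(F1)] no element of $M$ agrees with $m$ on any $J_{\ge k}$;
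\item[(F2)] for all $g\in\Pi$ and $k<\theta$ there is $c\in\prod_lR_l$, vanishing on $J_{<k}$, with $g-c\in M$;
\item[(F3)] for all $i<\lambda$ and $n<\omega$ there is $k<\theta$ such that, for every $t\in N$, all $j\in J_{\ge k}$ outside a null set satisfy $i\in I_j$, $p_j>n$ and $t\rest(l+1)\in T_j$, where $j\in J_l$.
\end{itemize}
\end{definition}

Until the last section, $\kappa$ is a regular uncountable cardinal satisfying
\begin{itemize}
\item[(H$_\kappa$)] $2^\mu=\mu^+$ for every infinite $\mu<\kappa$, and there is a $\sigma$-gauge for every regular uncountable $\sigma<\kappa$.
\end{itemize}
For $\kappa=\aleph_1$ this is just CH. In all cases it implies $\kappa^{<\kappa}=\kappa$.

\begin{lemma}\label{frames}
There is a $\lambda$-frame for every infinite cardinal $\lambda<\kappa$. If $\lambda$ is singular, the $\lambda_k$ may be any increasing cofinal sequence of cardinals $\ge\cf\lambda$. In that case $J_k$, $R_k$ and the data $p_j,T_j,I_j,m(j)$ for $j\in J_k$ can be chosen to depend only on $\langle\lambda_l:l\le k\rangle$.
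\end{lemma}

\begin{proof}
\emph{Case 1: $\lambda=\omega$.} Let $J_k=\{k\}$ and let $p_k$ be the $k$th prime. Put $E=\Z$, $v_k=1$, $R_k=\Z/p_k\Z$, $\lambda_k=I_k=k$ and $T_k=N_k$. Since $M$ is countable, there is an $m$ satisfying (F1). Condition (F2) is the Chinese Remainder Theorem, and (F3) is clear.

\emph{Case 2: $\lambda$ is regular and uncountable.} Take a $\lambda$-gauge, and let $J_k=\{j:k_j=k\}$ and $\lambda_k=k$. Choose a countable $R\subseteq\Pi$ with $0\in R$ and $L(R)=\Q$, and let $R_k$ be the set of restrictions of its members to $J_k$. Then $|N_k|\le\lambda$. Each $J_{<k}$ is null by (G1). This gives (F2), and it gives (F1) for any $m\notin M$.

Fix a map of $\lambda$ onto the disjoint union of $N_k$ and $\lambda_k$. For $j\in J_k$ let $T_j$ and $I_j$ be the two parts of the image of $b_j$, adding a point to $T_j$ if it is empty. Then (F3) follows from (G1).

\emph{Case 3: $\lambda$ is singular, of cofinality $\theta$.} For $k<\theta$ take a $\lambda_k^{++}$-gauge, with index set $J_k$, free group $E_k$, elements $v'_j$ and map $L_k$. Let $R_k$ be countable, with $0\in R_k$ and $L_k(R_k)=\Q$. Then $|N_k|\le\lambda_k^+$. Define $T_j$ and $I_j$ as in Case 2, from a map of $\lambda_k^{++}$ onto the disjoint union of $N_k$ and $\lambda_k$.

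Let $B\subseteq\Q^\theta$ be the group of sequences with bounded support. It is divisible and $\Z^\theta$ has rank $2^\theta\geq |B|$, so there is an epimorphism $(\ell_k)_{k<\theta}:\Z^\theta\to B$. Apply (G2) to $\ell_k$ in the $k$th gauge to get $u_j\in\Z^{(\theta)}$ for $j\in J_k$. Put $E=\Z^{(\theta)}\oplus\bigoplus_kE_k$ and $v_j=u_j+v'_j$. Then
\[
M=\{g\in\Pi:(L_k(g\rest J_k))_{k<\theta}\in B\}.
\]
This gives (F2), and it gives (F1) for any $m$ with $L_k(m\rest J_k)=1$ for all $k$. It also shows that a set is null if it meets each $J_k$ in a null set of the $k$th gauge. So (F3) follows from (G1), applied with constant functions $b(\cdot)$.
\end{proof}

We turn to the forcing. Stronger conditions are larger. Fix a set $\Lambda$ of cardinality $\kappa$, whose members we call \emph{labels}. Let $F$ be free on $\{x_\nu:\nu<\kappa\}$, and let $F_\delta=\langle x_\nu:\nu<\delta\rangle$.

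\begin{definition}
Consider pairs $(\delta,W)$, where $\delta<\kappa$, $W\subseteq F_\delta$, and each $w\in W$ carries a label and a prime $p_w$. Put $(\delta,W)\le(\delta',W')$ if $\delta\le\delta'$, $W\subseteq W'$ with the same labels and primes, and
\begin{itemize}
\item[$(*)$] every homomorphism $F_\delta\to\Z$ and every function $W'\setminus W\to\Z$ have a common extension to a homomorphism $F_{\delta'}\to\Z$.
\end{itemize}
Let $Q_0$ be the set of pairs above $(0,\emptyset)$. We call $\delta$ the \emph{height} of $(\delta,W)$.
\end{definition}

The relation $\le$ is transitive. The union of a \emph{continuous} increasing chain of length $<\kappa$ extends every term of the chain, as one sees by applying $(*)$ step by step. Both $(\delta+1,W)$ and $(\delta+1,W\cup\{x_\delta\})$, with any label and prime, extend $(\delta,W)$.

If $(\delta,W)\le(\delta',W')$, then $(*)$ gives $W=W'\cap F_\delta$. Two conditions below a third are comparable, by restricting the homomorphisms given by $(*)$. Thus a generic filter has the form $\{(\delta,W\cap F_\delta):\delta\in C\}$, where $C$ is unbounded in $\kappa$. From now on $W$ denotes this generic set, and $W_\xi$ is the set of its members with label $\xi$. By genericity:
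\begin{itemize}
\item every prime occurs as $p_w$ for some $w$ in each $W_\xi$;
\item unboundedly many $\nu$ are \emph{fresh}, that is, $\nu,\nu+1\in C$ and $W\cap F_{\nu+1}=W\cap F_\nu$.
\end{itemize}
By $(*)$, every finite subset of $W$ is part of a basis of $F$, and the $x_\nu$ with $\nu$ fresh are independent modulo $\langle W\rangle$. So for $W'\subseteq W$, the group $A=F/\langle W'\rangle$ is torsion-free of cardinality $\kappa$, and
\begin{equation}\label{ext}
A^*=\{h\in F^*:h\rest W'=0\},\qquad \Ext(A,\Z)=\Z^{W'}/\{h\rest W':h\in F^*\}.
\end{equation}

\begin{definition}
Let $\psi$ be a function into $\Z$ whose domain is a (possibly empty) union of sets $W_\xi$. Then $Q_\psi$ is the set of homomorphisms $F_\delta\to\Z$, with $\delta\in C$, that agree with $\psi$ on $F_\delta\cap\dom\psi$. It is ordered by inclusion.
\end{definition}

We consider any iteration $\langle P_\alpha,\dot Q_\beta\rangle$ with supports of size $<\kappa$ which begins with $Q_0$ and has $\dot Q_\beta=Q_{\dot\psi_\beta}$ for $\beta\ge1$. We write $G_\beta$ for the $P_\beta$-generic filter and $V_\beta$ for $V[G_\beta]$. By $(*)$, stage $\beta\ge1$ adds a homomorphism $\varphi_\beta:F\to\Z$ extending $\psi_\beta$.

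A condition $q$ is \emph{flat}, of height $\delta$, if $q(0)$ has height $\delta$ and every other $q(\beta)$ in its support is the canonical name of a homomorphism $F_\delta\to\Z$ in $V$. The coordinatewise union of a continuous increasing chain of fewer than $\kappa$ flat conditions is a flat condition extending them all. (Check by induction on $\beta$ that its restriction to $\beta$ is a condition.)

Let $T$ be a set of size $<\kappa$ with equivalence relations $\sim_\beta$ ($\beta<\alpha$), where $\sim_0$ has a single class and $\sim_\beta$ refines $\sim_\gamma$ for $\gamma<\beta$. A \emph{$T$-family} in $P_\alpha$ is a sequence $\bar q=\langle q_t:t\in T\rangle$ of conditions such that $q_t(\beta)=q_{t'}(\beta)$ whenever $t\sim_\beta t'$. Families are ordered pointwise. A family is \emph{flat} if its members are flat and have the same support.

Suppose that $T'\subseteq T$ is finite and non-empty, and that $\bar r$ is a $T'$-family with $r_t\ge q_t$ for $t\in T'$. The \emph{amalgam} $\bar q'$ is defined by $q'_t(\beta)=r_{t'}(\beta)$ if $t\sim_\beta t'\in T'$, and $q'_t(\beta)=q_t(\beta)$ if there is no such $t'$. Each $q'_t$ is an initial segment of some $r_{t'}$ followed by the rest of $q_t$. So $\bar q'$ is a $T$-family which extends $\bar q$ and agrees with $\bar r$ on $T'$.

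\begin{lemma}\label{flat}
Let $\bar q$ be a $T$-family in $P_\alpha$, and let $D_t\subseteq P_\alpha$ be dense open sets ($t\in T$). There is a flat family $\bar r\ge\bar q$ with $r_t\in D_t$ for all $t$. Consequently $P_\alpha$ adds no sequences of ordinals of length $<\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. It suffices to show that every family has a flat extension. For then we can meet the $D_t$ one at a time, by amalgamating, passing to a flat extension and taking unions at limits. Continuous chains of flat conditions give the last assertion in the same way. The case $\alpha=1$ is trivial.

Let $\alpha=\beta+1$. By induction there is a flat family $\bar q^0$ in $P_\beta$, extending $\bar q\rest\beta$, which decides each $q_t(\beta)$ to be a homomorphism $f^0_t\in V$ of height at most that of $\bar q^0$. Given $\bar q^n$ and the $f_t^n$, take a flat $\bar q^{n+1}\ge\bar q^n$ whose members decide $\dot\psi_\beta$ on the relations of $\bar q^n$. Use $(*)$ to extend $f^n_t$ to $f_t^{n+1}$, of the same height as $\bar q^n$ and agreeing with these values. Make the same choice for $\sim_\beta$-equivalent $t$. The unions over $n$ form the required family.

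Let $\alpha$ be a limit. If $\cf\alpha\ge\kappa$, the family lies in some $P_\beta$ with $\beta<\alpha$. Otherwise take a continuous cofinal sequence $\langle\alpha_\zeta:\zeta<\cf\alpha\rangle$. Build a continuous chain of flat families in the $P_{\alpha_\zeta}$, extending the $\bar q\rest\alpha_\zeta$, and take its union.
\end{proof}

We record three consequences.

First, $P_\alpha$ is $\kappa$-strategically closed: the player who moves at limit stages can survive all stages below $\kappa$ by playing flat conditions and taking unions.

Second, $P_\alpha$ has the $\kappa^+$-chain condition. By the $\Delta$-system lemma, among $\kappa^+$ flat conditions there are two that agree on their common support, and their union is a condition.

Third,
\begin{equation}\label{member}
\text{a flat $q$ lies in $G_\alpha$ if $q(0)\in G_1$ and $q(\beta)\subseteq\varphi_\beta$ for all $\beta\geq1$ in its support,}
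\end{equation}
because any flat member of $G_\alpha$ with larger height and support extends $q$.

The rest of the proof depends on the following claim, which is proved in Section \ref{proof}.

\begin{claim}\label{key}
Let $\xi\in\Lambda$ and $n\in\Z$. Suppose that $h:F\to\Z$ is a non-zero homomorphism in the extension by the iteration, and that $h(w)\equiv n\pmod{p_w}$ for all $w\in W_\xi$. Then there are $\beta\ge1$ and an integer $d\ne0$ such that $W_\xi\subseteq\dom\psi_\beta$ and $h-d\varphi_\beta\in V_\beta$.
\end{claim}

\section{$\Hom(A,\Z)=0$ and the rank of Ext}

Assuming the Claim, we carry out the step at $\kappa$.

\begin{proposition}\label{step}
Assume {\rm(H$_\kappa$)}, and let $\rho_\zeta\le2^\kappa$ ($\zeta<\kappa$) be cardinals. There is a $\kappa$-strategically closed, $\kappa^+$-c.c.\ poset, with a dense subset of size at most $2^\kappa$, which forces:
\begin{itemize}
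\item[(a)] for each $\zeta$ there is a torsion-free group $A_\zeta$ of cardinality $\kappa$ with $A_\zeta^*=0$ and $\nu_0(A_\zeta)=\rho_\zeta$;
\item[(b)] there is a $\kappa$-gauge.
\end{itemize}
\end{proposition}

\begin{proof}
We use two kinds of label. Those of the first kind are the pairs $(\zeta,\eta)\in\kappa\times\kappa$. Let $W^\zeta=\bigcup_\eta W_{(\zeta,\eta)}$. In $V$, fix a subgroup $\Xi_\zeta\subseteq\Z^\kappa$ of rank $\rho_\zeta$. For $f\in\Xi_\zeta$, let $\hat f:W^\zeta\to\Z$ take the value $f(\eta)$ on $W_{(\zeta,\eta)}$. Say that $\psi:W^\zeta\to\Z$ is \emph{settled} if $n\psi=h\rest W^\zeta+\hat f$ for some $n\neq0$, $h\in F^*$ and $f\in\Xi_\zeta$.

For the second kind, consider the pairs $(\theta,\ell)$ with $2^\theta<\kappa$ and $\ell\in\Hom(\Z^\theta,\Q)$, where $\theta$ may be finite. There are at most $\kappa$ of them. Put
\[
X=\bigoplus_{(\theta,\ell)}\Z^{(\theta)},\qquad \Xi_*=\bigoplus_{(\theta,\ell)}\Z^\theta\subseteq X^*,
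\]
and let $\ell_*:\Xi_*\to\Q$ be the sum of the maps $\ell$. The labels of the second kind are the triples $(k,b,u)\in\kappa\times[\kappa]^{<\omega}\times X$. Let $W^*$ be the set of relations with such labels. For $f\in\Xi_*$, let $\hat f:W^*\to\Z$ take the value $f(u)$ on $W_{(k,b,u)}$.

Call $D\subseteq W^*$ \emph{large} if for all sufficiently large $k<\kappa$ there is a finite $b$ such that $W_{(k,b',u)}\subseteq D$ for all finite $b'\supseteq b$ and all $u$. The large sets form a filter, and largeness is absolute between the models $V_\beta$. Say that $\psi:W^*\to\Z$ \emph{has the value} $\ell_*(f)/n$ if $n\ne0$, $f\in\Xi_*$, and for some $h\in F^*$
\[
n\psi(w)\equiv h(w)+\hat f(w)\pmod{p_w}\quad\text{for all $w$ in a large set.}
\]
Say that $\psi$ is \emph{settled} if it has a non-zero value.

The iteration has length $2^\kappa$. Every function $W^\zeta\to\Z$ or $W^*\to\Z$ in the final model appears at an intermediate stage, by the chain condition and because $\cf(2^\kappa)>\kappa$. So the usual bookkeeping arranges that each such $\psi$ is considered at some stage $\beta$ with $\psi\in V_\beta$. We let $\psi_\beta=\psi$ if $\psi$ is not settled in $V_\beta$, and $\psi_\beta=\emptyset$ otherwise. There are at most $2^\kappa$ flat conditions.

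(a) Let $A_\zeta=F/\langle W^\zeta\rangle$. Suppose that $h\in F^*$ is non-zero and $h\rest W^\zeta=\hat f$ with $f\in\Xi_\zeta$. Then $h$ is constant on $W_{(\zeta,0)}$. The Claim gives $\beta$ and $d\neq0$ with $\dom\psi_\beta=W^\zeta$ and $g=h-d\varphi_\beta\in V_\beta$. But then $d\psi_\beta=\hat f-g\rest W^\zeta$, so $\psi_\beta$ is settled in $V_\beta$, a contradiction.

By \eqref{ext}, it follows that $A_\zeta^*=0$ and that $f\mapsto\hat f$ embeds $\Xi_\zeta$ in $\Ext(A_\zeta,\Z)$. Every $\psi:W^\zeta\to\Z$ is eventually settled, so the cokernel of this embedding is torsion. Hence $\nu_0(A_\zeta)=\rho_\zeta$.

(b) Every $\psi:W^*\to\Z$ has a value in the final model: either it is settled when considered, or it extends to $F$ and has the value $0$. If $\psi$ and $\psi'$ have values $r$ and $r'$, then $\psi-\psi'$ has the value $r-r'$. So values are unique provided that the zero function has no non-zero value.

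Suppose it has one. Then $h(w)+\hat f(w)\equiv0\pmod{p_w}$ on a large set $D$, where $\ell_*(f)\ne0$. Choose $\xi=(k,b,u)$ with $W_\xi\subseteq D$ and $f(u)\ne0$. On $W_\xi$ we have $h(w)\equiv-f(u)\pmod{p_w}$, and all primes occur there, so $h\ne0$. The Claim gives $\beta$ and $d\ne0$ with $\dom\psi_\beta=W^*$ and $g=h-d\varphi_\beta\in V_\beta$. The set
\[
\{w\in W^*:-d\psi_\beta(w)\equiv g(w)+\hat f(w)\pmod{p_w}\}
\]
belongs to $V_\beta$ and contains $D$, so it is large. Thus $\psi_\beta$ is settled in $V_\beta$, a contradiction.

The value therefore defines a homomorphism $L:\Z^{W^*}\to\Q$. A function of value $0$ was not settled when it was considered, so it extends to $F$. Hence $\ker L=\{h\rest W^*:h\in F^*\}$. The image of $L$ is non-zero, since $L(\hat f)=\ell_*(f)$, and it is divisible by \eqref{ext}. So it is $\Q$.

Now take $J=W^*$, $E=F$ and $v_w=w$. Since $L$ vanishes on $\prod p_w\Z$, it induces a map on $\Pi$ with kernel $M$. If $w$ has label $(k,b,u)$, put $k_w=k$ and $b_w=b$. A function vanishing on a large set has value $0$, which gives (G1). For (G2), let $u_w$ be the component of $u$ with index $(\theta,\ell)$. Note that the forcing adds no new pairs $(\theta,\ell)$.
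\end{proof}

\section{Proof of Claim \ref{key}}\label{proof}

Suppose that $h$, $\xi$ and $n$ form a counterexample. Let $\alpha\ge1$ be least with $h\in V_\alpha$. We work with $P_\alpha$, and by a \emph{coordinate} we mean an ordinal $\beta$ with $1\le\beta<\alpha$. We shall attach a frame of new relations in such a way that each $\varphi_\beta$ can be extended over it but $h$ cannot.

Call a coordinate $\beta$ \emph{idle} if $h-d\varphi_\beta\in V_\beta$ for some integer $d$. In that case $\beta+1=\alpha$ and $d\ne0$, by the choice of $\alpha$. Since the Claim fails, $W_\xi$ is then disjoint from $\dom\psi_\beta$.

For a prime $p$, let $\alpha_p\ge1$ be least with $h\bmod p\in V_{\alpha_p}$. Let $B_p$ be the set of coordinates $\beta$ such that $(h-d\varphi_\beta)\bmod p\notin V_\beta$ for all $d\in\Z$. Every member of $B_p$ is less than $\alpha_p$, and $B_p$ contains every coordinate $\beta$ with $\beta+1<\alpha_p$. So $B_p$ is an interval.

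\begin{lemma}\label{primes}
A coordinate that is not idle belongs to $B_p$ for all but finitely many $p$.
\end{lemma}

\begin{proof}
Suppose that $(h-d_p\varphi_\beta)\bmod p=g_p\in V_\beta$ for infinitely many $p$. The sequence of pairs $(d_p,g_p)$ lies in $V_\beta$, because a corresponding sequence of integers and $P_\beta$-names lies in $V$. An integer is determined by infinitely many of its residues, so $h\in V_{\beta+1}$.

Work in $V_\beta$. Some $f\in Q_{\psi_\beta}$ forces that $\dot h$ satisfies all these congruences. Take a fresh $\nu$ above the height of $f$. For $\epsilon=0,1$, some extension of $f$ forces $\varphi_\beta(x_\nu)=\epsilon$ and decides $\dot h(x_\nu)$, say as $z_\epsilon$. Then $d=z_1-z_0$ satisfies $d\equiv d_p\pmod p$ for each of our primes. So $h-d\varphi_\beta$ is determined by the $g_p$ and lies in $V_\beta$. Thus $\beta$ is idle.
\end{proof}

Fix $u_0\in F$ with $n_0=|h(u_0)|>0$. As no $\omega$-sequences are added, there is a flat $q^*\in G_\alpha$ which forces the hypothesis on $\dot h$ and which:
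\begin{itemize}
\item decides $\dot h(u_0)$ and the sequence of pairs $(\alpha_p,B_p)$;
\item forces $\dot h\bmod p=\dot h_p$ for all $p$, where $\dot h_p$ is a fixed $P_{\alpha_p}$-name;
\item forces that $\dot\psi_\beta$ is undefined on $W_\xi$, if there is an idle coordinate $\beta$.
\end{itemize}
We now work in $V$, and all conditions extend $q^*$. The word ``idle'' keeps its meaning from the extension just considered.

\begin{lemma}\label{local}
Let $T$ be finite and let $\bar q$ be a flat $T$-family. Let $p>n_0$ be prime, let $a\subseteq B_p$ be finite, and let $z\in\Z/p\Z$. Let $c_{t,\gamma}\in\Z/p\Z$ ($t\in T$, $\gamma\in a$) satisfy $c_{t,\gamma}=c_{t',\gamma}$ whenever $t\sim_\gamma t'$. Then there are a flat $\bar r\ge\bar q$ and $y\in F$ such that each $r_t$ forces
\[
\dot h(y)\equiv z\quad\text{and}\quad\varphi_\gamma(y)\equiv c_{t,\gamma}\ \ (\gamma\in a)\pmod p .
\]
Moreover $y\in x_\nu+F_\nu$, where $q_t(0)\le(\nu,W')\le(\nu+1,W')\le r_t(0)$ for some $\nu$ and $W'$.
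\end{lemma}

\begin{proof}
Whether an extension of $q^*$ forces the displayed congruences depends only on its restriction to $\alpha_p$. So we may keep one member of each class of the relation ``$t\sim_\gamma t'$ for all $\gamma<\alpha_p$'', and amalgamate at the end. Thus we can assume that distinct members of $T$ are separated by some $\sim_\gamma$ with $\gamma<\alpha_p$.

Let $\bar r\ge\bar q$ be flat. If $u\in F$ and each $r_t$ decides $\dot h(u)$ and $\varphi_\gamma(u)$ ($\gamma\in a$) modulo $p$, record these values as a vector in $(\Z/p\Z)^{T}\times(\Z/p\Z)^{T\times a}$. These vectors form a subspace $U(\bar r)$, which grows with $\bar r$. Choose $\bar r$ so that no flat extension enlarges $U=U(\bar r)$. We show that
\begin{equation}\label{full}
(\Z/p\Z)^T\times\{0\}\subseteq U .
\end{equation}
If $\alpha_p=1$, then $T$ is a singleton and $a$ is empty, so $u_0$ proves \eqref{full}. Otherwise choose a coordinate $\beta<\alpha_p$ such that $a\subseteq\beta+1$ and $\sim_\beta$ is equality on $T$.

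Suppose that \eqref{full} fails. Then some linear form vanishes on $U$ and has coefficient $1$ at the entry $t_0$, for some $t_0\in T$. Let $-d$ be its coefficient at $(t_0,\beta)$, with $d=0$ if $\beta\notin a$. In either case $q^*$ forces $(\dot h-d\varphi_\beta)\bmod p\notin V_\beta$. Hence there are $u\in F$ and $r',r''\ge r_{t_0}$, with $r'\rest\beta=r''\rest\beta$, which force different values of $(\dot h-d\varphi_\beta)(u)$ modulo $p$.

Add to $T$ a twin $t_1$ of $t_0$, with $t_1\sim_\gamma t_0$ exactly when $\gamma<\beta$. Amalgamate with $r'$ at $t_0$ and $r''$ at $t_1$, and pass to a flat extension that decides all the values at $u$. Deleting either twin leaves a flat $T$-family extending $\bar r$. The two resulting vectors therefore lie in $U$. They agree except at the entries $t_0$ and $(t_0,\beta)$, so the linear form takes different values on them. This contradiction proves \eqref{full}.

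Extend $\bar r$ so that its support contains $a$ and its height $\nu$ is large enough for $F_\nu$ to contain a witness for each vector of $U$. Extend it to height $\nu+1$ without new relations, giving $r_t(\gamma)(x_\nu)$ the residue $c_{t,\gamma}$. Then extend it to decide $\dot h(x_\nu)$ at every $t$. By \eqref{full} there is $u\in F_\nu$ such that $y=x_\nu+u$ is as required.
\end{proof}

\subsection*{The tree of conditions}
If $\kappa=\lambda^+$, fix a $\lambda$-frame. If $\kappa$ is inaccessible, we use a frame from Case 3 of Lemma \ref{frames} with $\theta=\omega$, choosing $\lambda_k$ at the start of round $k$ below. This is legitimate because round $k$ uses only data that depend on $\lambda_0,\dots,\lambda_k$.

The construction has $\theta$ rounds. At the start of round $k$ we have flat conditions $q^k_t$ ($t\in N$) which depend only on $t\rest k$. They have a common support $S_k$ and a common zero coordinate $s_k$, of height $\delta_k$. We begin with $q^0_t=q^*$ and take unions at all limit stages.

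At the same time we define a one-to-one partial function $\iota$ from $\lambda$ onto $\bigcup_kS_k\setminus\{0\}$. Its restriction to $\lambda_k$ is fixed at the start of round $k$ and takes values in $S_k$. If $\kappa=\lambda^+$, this is routine bookkeeping, since $|S_k|\le\lambda$. If $\kappa$ is inaccessible, choose $\lambda_k$ large enough for the new indices to cover $S_k$.

For $t,t'\in N_k$ put $t\sim_\beta t'$ if $t(l)(i)=t'(l)(i)$ whenever $l\le k$, $i<\lambda_l$ and $\iota(i)\le\beta$. By induction, the $q_t^k$ form a flat $N_k$-family.

In round $k$ we take the $j\in J_k$ one at a time. If $p_j>n_0$, apply Lemma \ref{local} to the subfamily indexed by $T_j$, with
\[
p=p_j,\qquad a=\iota[I_j]\cap B_{p_j},\qquad z=m(j)+n,\qquad c_{t,\iota(i)}=t(k)(i)(j).
\]
Call the resulting element $y_j$. Then amalgamate and pass to a flat extension of the whole family. If $p_j\le n_0$, raise the height from $\nu$ to $\nu+1$ without new relations, and put $y_j=x_\nu$.

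The round ends with the family $q^{k+1}_t$. It has the following property.
\begin{itemize}
\item[$(\dagger)$] If $j\in J_k$, $p_j>n_0$ and $t\rest(k+1)\in T_j$, then $q_t^{k+1}$ forces, modulo $p_j$, that $\dot h(y_j)\equiv m(j)+n$, and that $\varphi_{\iota(i)}(y_j)\equiv t(k)(i)(j)$ for all $i\in I_j$ with $\iota(i)\in B_{p_j}$.
\end{itemize}

\subsection*{Attaching the frame}
Let $(\delta,W^\circ)$ be the union of the $s_k$. For a suitable $\delta^*<\kappa$, identify $F_{\delta^*}$ with $F_\delta\oplus E\oplus\bigoplus_{j\in J}\Z z_j$. Put
\[
w_j=y_j-v_j-p_jz_j\qquad(j\in J),
\]
and give $w_j$ the label $\xi$ and the prime $p_j$. By the definition of $M$, for $f\in F_\delta^*$ and integers $\psi(w_j)$,
\begin{equation}\label{extend}
f\text{ extends to }F_{\delta^*}\text{ with }f(w_j)=\psi(w_j)\text{ for all $j$}\iff (f(y_j)-\psi(w_j))_j\in M .
\end{equation}

We check that $s^*=(\delta^*,W^\circ\cup\{w_j:j\in J\})$ extends each $s_k$. Let $f\in F_{\delta_k}^*$, and let $\psi$ assign integers to the relations of $s^*$ that are not in $s_k$. By (F2), some $g\in M$ satisfies $g(j)\equiv f(y_j)-\psi(w_j)$ for all $j\in J_{<k}$. Extend $f$ along the remaining steps of the construction, using $(*)$. By the last sentence of Lemma \ref{local}, we may prescribe $f(y_j)$ at step $j$, and we choose $f(y_j)\equiv\psi(w_j)+g(j)$. Now \eqref{extend} completes the verification of $(*)$.

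\subsection*{Choosing a branch}
We define a condition $r$ with support $\bigcup_kS_k$ and $r(0)=s^*$. By recursion on the coordinates $\beta$ in the support, we define $P_\beta$-names for $r(\beta)$ and for an element $c_\beta\in\prod_lR_l$. Say that $t\in N$ is \emph{correct at} $\beta=\iota(i)$ if $t(l)(i)=c_\beta\rest J_l$ whenever $i<\lambda_l$. We arrange that $r\rest\beta$ forces:
\begin{itemize}
\item[$(\ddagger)$] if $t$ is correct at all coordinates $\le\beta$ in the support, then $r(\beta)$ extends $f_t=\bigcup_kq_t^k(\beta)$.
\end{itemize}

Work in $V_\beta$, with $r\rest\beta\in G_\beta$, and let $\beta=\iota(i)$. The sequence of earlier $c_\gamma$ lies in $V$. We consider only those $t\in N$ that are correct at all earlier coordinates. For them, every $q_t^k\rest\beta$ lies in $G_\beta$, by $(\ddagger)$ and \eqref{member}. So $f_t$ is a homomorphism on $F_\delta$ that agrees with $\psi_\beta$ on $W^\circ\cap\dom\psi_\beta$. Also, $f_t$ depends only on the entries $t(l)(i)$.

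If $\beta$ is idle, then $\psi_\beta$ is undefined at the $w_j$. Put $c_\beta=0$, take $t$ correct at $\beta$, and let $r(\beta)$ be any extension of $f_t$ to $F_{\delta^*}$.

Suppose that $\beta$ is not idle. If $\psi_\beta$ is undefined at the $w_j$, read $\psi_\beta(w_j)$ as $0$. By Lemma \ref{primes}, there is $n_1\ge n_0$ such that $\beta\in B_p$ for all $p>n_1$. Take $k$ as in (F3) for $i$ and $n_1$, and large enough that $i<\lambda_k$. Let $f$ be the common value of $q_t^k(\beta)$ for those $t$ with $t(l)(i)=0$ whenever $l<k$ and $i<\lambda_l$. Define $g\in\Pi$ by
\[
g(j)\equiv\psi_\beta(w_j)-f(y_j)\ \ (j\in J_{<k}),\qquad g(j)\equiv\psi_\beta(w_j)\ \ (j\in J_{\ge k}).
\]
By (F2), choose $c_\beta\in\prod_l R_l$ vanishing on $J_{<k}$, with $c_\beta-g\in M$.

Let $t$ be correct at $\beta$. Then $f_t\supseteq f$. By (F3) and $(\dagger)$, we have $f_t(y_j)\equiv c_\beta(j)$ for all $j\in J_{\ge k}$ outside a null set. Therefore $(f_t(y_j)-\psi_\beta(w_j))_j$ agrees with $c_\beta-g$ outside a null set, and so it lies in $M$. By \eqref{extend}, $f_t$ extends to a member $r(\beta)$ of $Q_{\psi_\beta}$ of height $\delta^*$. This completes the recursion.

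Finally, take a generic filter containing $r$, and a $t\in N$ that is correct at every coordinate of the support. By $(\ddagger)$ and \eqref{member}, the filter contains all the $q_t^k$, and in particular $q^*$. Let $h$ now denote the interpretation of $\dot h$ by this filter. By (F3) and $(\dagger)$, there is $k$ such that $h(y_j)\equiv m(j)+n\pmod{p_j}$ for all $j\in J_{\ge k}$ outside a null set. On the other hand $w_j\in W_\xi$, so $h(y_j)-h(v_j)\equiv n\pmod{p_j}$ for all $j$.

Thus $m$ agrees on $J_{\ge k}$, outside a null set, with the element $(h(v_j))_j$ of $M$. Altering that element on the null set contradicts (F1). This proves the Claim. \qed

\section{Proofs of Theorems \ref{main} and \ref{all}}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a model of $V=L$, and form the Easton support iteration $\langle\mathbb P_\kappa,\dot{\mathbb Q}_\kappa\rangle$ over all regular uncountable $\kappa$. Here $\dot{\mathbb Q}_\kappa$ names the poset of Proposition \ref{step}, with $\langle\rho_\zeta:\zeta<\kappa\rangle$ listing the cardinals $\le\kappa$. We must check along the way that $\mathbb P_\kappa$ forces (H$_\kappa$).

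Each $\dot{\mathbb Q}_\kappa$ is $\kappa$-strategically closed and $\kappa^+$-c.c., and has a dense subset of size at most $\kappa^+$. So the standard factor analysis of Easton support iterations applies (see \cite[\S7]{Cu}). The poset $\mathbb P_\kappa$ has a dense subset of size at most $\kappa$. The poset $\mathbb P_\kappa*\dot{\mathbb Q}_\kappa$ is $\kappa^+$-c.c., with a dense subset of size at most $\kappa^+$. The part of the iteration above $\kappa$ is $\kappa^+$-strategically closed, and the whole iteration adds no $\omega$-sequences. It follows that cofinalities and GCH are preserved at every stage, and that the final model satisfies ZFC.

No sequence of ordinals of length $\le\kappa$ is added after stage $\kappa$. So the $\kappa$-gauge remains a gauge, which gives (H$_{\kappa'}$) at each later stage $\kappa'$. By \eqref{ext}, the groups $A_\zeta^*$ and $\Ext(A_\zeta,\Z)$ do not change either. Theorem \ref{prank} now gives $\Ext(A_\zeta,\Z)\cong D(\rho_\zeta,\kappa^+)$.
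\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The group $D(\rho,\tau)$ is non-zero and is not standard. If it is a co-Moore type in some extension, then by Proposition \ref{hhs} and Theorem \ref{prank} we have $\tau=2^\kappa$ there, for some uncountable $\kappa$. So $\cf\tau>\aleph_1$, by K\"onig's theorem.

Conversely, suppose that $\cf\tau>\aleph_1$. Adding $\tau$ Cohen subsets of $\omega_1$ with countable conditions preserves cofinalities and CH, and makes $2^{\aleph_1}=\tau$. Now apply Proposition \ref{step} with $\kappa=\aleph_1$ and $\rho_0=\rho$. Cofinalities and the value of $2^{\aleph_1}$ are preserved. We obtain $A_0^*=0$ and, by Theorem \ref{prank}, $\Ext(A_0,\Z)\cong D(\rho,\tau)$.
\end{proof}

\end{document}
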